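\documentclass{amsart}

\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\sm}{\mathrm{Sim}}
\newcommand{\smod}{\mathrm{sim}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\PG}{P\Gamma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Finiteness properties]{The finiteness properties of all finite similarity structure groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

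\begin{abstract}
Farley and Hughes proved that a finite similarity structure (FSS) group has type $F_\infty$ if its structure has finitely many classes of balls and is rich in simple contractions.

We give, for every $m$, a necessary and sufficient condition for an arbitrary FSS group to have type $F_m$, and show that $F_m$ and $FP_m$ agree for these groups. When there are finitely many classes of balls, the condition is that any $m$ or fewer non-isolated points with finite orbits are attracting fixed points of a single element. The same condition governs every subgroup containing the commutator subgroup. We also compute the Bieri--Neumann--Strebel--Renz invariants of a canonical subgroup of finite index.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A finite similarity structure $\sm$ on a compact ultrametric space $X$, in the sense of Hughes \cite{Hughes}, prescribes finitely many similarities between each pair of balls. The homeomorphisms of $X$ that are assembled from these similarities form the FSS group $\Gamma=\Gamma(\sm)$. Farley and Hughes \cite[Theorem 1.1]{FH} proved that $\Gamma$ has type $F_\infty$ under two assumptions: the balls fall into finitely many $\sm$-equivalence classes, and $\sm$ is rich in simple contractions. Here a group has \emph{type $F_m$} if it has a classifying space with finite $m$-skeleton, and \emph{type $F_\infty$} if it has type $F_m$ for all $m$. Type $F_m$ implies its homological counterpart $FP_m$, and both $F_1$ and $FP_1$ are equivalent to finite generation.

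Further families have since been shown to have type $F_\infty$. Among them are the full groups of irreducible one-sided shifts of finite type (Matui \cite[Theorem 6.21]{Matui}), the group $QV$ (Audino, Aydel and Farley \cite{AAF}), and the stabilizers of finite sets of rational points in the Higman--Thompson groups (Belk, Hyde and Matucci \cite{BHM}). General sufficient conditions, in settings wider than that of FSS groups, are due to Thumann \cite{Thumann}, Farley and Hughes \cite{FH2}, Li \cite{Li}, and Farley \cite{FarleyExp}. On the other hand, Houghton's group $H_n$ is an FSS group with finitely many classes of balls, and Brown \cite{Brown} showed that it has type $F_{n-1}$ but not $FP_n$. So the richness assumption cannot just be deleted.

Our main theorem determines the finiteness properties of every FSS group. Call a ball \emph{active} if it contains a point moved by $\Gamma$. A \emph{pole} is a point with finite $\Gamma$-orbit, each of whose neighborhoods contains infinitely many points moved by $\Gamma$. An element \emph{attracts at} a pole $x$ if it fixes $x$ and its similarity modulus at $x$ is less than $1$.

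\begin{theorem}[Main Theorem]\label{thm:main}
Let $\Gamma$ be the FSS group of any finite similarity structure on a compact ultrametric space, and let $m\geq 1$. The following are equivalent.
\begin{enumerate}
\item $\Gamma$ has type $F_m$.
\item $\Gamma$ has type $FP_m$.
\item The active balls fall into finitely many $\sm$-equivalence classes, and for every set $I$ of at most $m$ poles some element of $\Gamma$ attracts at all points of $I$.
\end{enumerate}
\end{theorem}

The proof is completed in Theorem~\ref{thm:mainbody}. The poles of $H_n$ are the ends of its $n$ rays, and an element can attract at any $n-1$ of them but not at all $n$. This recovers Brown's result. The theorem of Farley and Hughes is recovered in Remark~\ref{rem:rich}. In general, the attraction condition can be decided by linear programming (Corollary~\ref{cor:linear}). In particular, the theorem settles the finiteness properties of the prefix replacement groups of all one-sided edge shifts, irreducible or not. We know of no earlier necessary and sufficient condition for these groups. In the order-preserving setting, Golan \cite{Golan} has characterized type $F_\infty$ for a class of closed subgroups of Thompson's group $F$.

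Here is an outline of the argument, which takes up Sections~\ref{sec:balls}--\ref{sec:action}. After discarding some classes of balls, we can arrange that subdividing a ball always reproduces a ball of the same class. The construction of \cite{FH}, in the cubical form that goes back to Stein \cite{Stein}, then gives a contractible complex $S$. Filtering $S$ by the number of pieces in a vertex, as in \cite{FH}, can lead to poorly connected descending links. Instead we count each kind of subdivision separately, which gives a map from $S$ to a Euclidean space, and we filter by preimages of thick neighborhoods of convex sets. On the scale of a cube, such a neighborhood looks like a half-space. The descending link is then highly connected unless the outer normal is close to a non-negative vector supported on a few poles. Such vectors, in turn, produce essential cycles.

Several of these ideas have precedents. Comparing large round sets with half-spaces is a basic device in the theory of $\Sigma$-invariants \cite{BR}, and the distance to a convex set serves as a Morse function in \cite{BKW}. Our tameness condition is modeled on the one in the $FP_m$-conjecture for metabelian groups \cite{BG}.

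In Section~\ref{sec:subgroups}, we show that, once the active balls fall into finitely many classes, the attraction condition also decides the finiteness properties of every subgroup containing $[\Gamma,\Gamma]$. For instance, the commutator subgroups of Matui's groups have type $F_\infty$ even when they have infinite index. We also compute the invariants $\Sigma^m$ of the subgroup fixing all poles. For Houghton's groups, this computation is due to Zaremsky \cite{Z1,Z2}.

\section{Balls and poles of a finite similarity structure}\label{sec:balls}

\subsection*{Review of FSS groups}

Let $X$ be a non-empty compact ultrametric space. A \emph{ball} is a closed ball of positive radius. We use the following standard facts. Balls are open, there are countably many of them, and any two are nested or disjoint. Each ball lies in only finitely many balls. A ball with more than one point is partitioned by its finitely many maximal proper sub-balls, which we call its \emph{children}. The diameters in a strictly decreasing sequence of balls tend to $0$.

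\begin{definition}[\cite{Hughes}]
A \emph{finite similarity structure} consists of a finite set $\sm(B,B')$ of surjective similarities $B\to B'$ for each pair of balls, such that the whole collection contains the identity maps and is closed under inverses, compositions, and restriction to sub-balls. Two balls are \emph{equivalent} if $\sm(B,B')\neq\emptyset$. The class of $B$ is written $[B]$.
\end{definition}

An embedding $f\colon B\to X$ is \emph{rigid on} a ball $D\subseteq B$ if $f(D)$ is a ball and $f|D\in\sm(D,f(D))$. It is \emph{locally determined} if every point of $B$ lies in a ball on which $f$ is rigid. By compactness, $f$ is then rigid on all but finitely many sub-balls of $B$. The \emph{FSS group} $\Gamma$ consists of the locally determined homeomorphisms of $X$. For $\gamma\in\Gamma$ and a non-isolated point $x$, we write $\smod(\gamma,x)$ for the factor by which $\gamma$ scales distances near $x$.

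If $h\in\sm(D,D')$ and $D\cap D'=\emptyset$, then $\Gamma$ contains the \emph{swap} that equals $h$ on $D$, equals $h^{-1}$ on $D'$, and is the identity elsewhere.

\begin{remark}\label{rem:orbit}
If $h\in\sm(B,B')$ and $x\in B$, then $h(x)\in\Gamma x$. Indeed, if $h(x)\ne x$, the restriction of $h$ to a small ball about $x$ defines a swap. In particular, if $B$ is not active, then the identity is the only map in $\sm$ with domain $B$.
\end{remark}

\subsection*{A consequence of finite generation}

\begin{hypothesis}\label{hyp}
The active balls fall into finitely many equivalence classes.
\end{hypothesis}

\begin{proposition}\label{prop:fg}
If $\Gamma$ is finitely generated, then Hypothesis~\ref{hyp} holds.
\end{proposition}

\begin{proof}
Fix a finite symmetric generating set. Call a ball \emph{critical} if it is equivalent to $X$ or to a ball on which some generator is not rigid. The critical balls fall into finitely many classes.

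Let $B$ be a non-critical ball with more than one point. Every generator is rigid on every ball in $[B]$. By induction on word length, every element of $\Gamma$ is rigid on $B$. Suppose that some $\gamma\in\Gamma$ moves a point of $B$ out of $B$. Then there is a ball $D\subsetneq B$ with $\gamma(D)\cap B=\emptyset$. The swap defined by $\gamma|D$ carries $B$ to $(B\setminus D)\cup\gamma(D)$. This set meets $B$ but is not nested with it, so it is not a ball, a contradiction. Thus $\Gamma$ preserves $B$ and acts on it through the finite group $\sm(B,B)$.

This has two consequences. First, $[B]=\{B\}$. For if $h\in\sm(B,B')$, then $B'\subseteq B$ by Remark~\ref{rem:orbit}, and a point of $B\setminus B'$ would have infinitely many images under the powers of $h$. Second, $B$ contains only finitely many moved points. Otherwise it would contain infinitely many non-trivial orbits, and we could find arbitrarily many swaps with disjoint supports in $B$. The set of moved points is open, so the moved points of $B$ are isolated. Hence $B$ contains only finitely many active balls.

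Now an active ball is either critical or contained in a non-critical child $B$ of a critical ball. Such children fall into finitely many classes. By the last paragraph, those with more than one point are finite in number and contain finitely many active balls in all.
\end{proof}

\subsection*{Admissible balls}

Assume Hypothesis~\ref{hyp} for the rest of this section. Call a ball \emph{branching} if it is active and has more than one point. Call it \emph{terminal} if it is an active singleton or a maximal non-active ball. By Remark~\ref{rem:orbit}, these properties depend only on the class. The ball $X$, and each child of a branching ball, is branching or terminal. Each terminal ball is $X$ or a child of a branching ball, so the set $T_0$ of classes of terminal balls is finite.

Form the finite directed graph whose vertices are the classes of branching balls, with an edge $[B]\to[D]$ whenever $D$ is a branching child of $B$. Fix a set $T_1$ of vertices that meets every directed cycle, loops included, and is minimal with this property.

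\begin{definition}
The elements of $T=T_0\cup T_1$ are \emph{types}. A ball is \emph{admissible} if its class is a type. Let $\cR$ be the set of maximal admissible balls. For a branching ball $B$, let $\cC(B)$ be the set of balls that are maximal among the admissible balls properly contained in $B$.
\end{definition}

\begin{lemma}\label{lem:loop}
If $B$ is branching, then $\cC(B)$ is a finite partition of $B$, and each $h\in\sm(B,B')$ carries $\cC(B)$ to $\cC(B')$. If $[B]\in T_1$, then some member of $\cC(B)$ is equivalent to $B$. The set $\cR$ is a finite partition of $X$.
\end{lemma}

\begin{proof}
Divide $B$ into its children, and go on dividing the parts that are not admissible. This process stops because every cycle meets $T_1$, and its result is $\cC(B)$. Maps in $\sm$ preserve inclusions and classes of sub-balls, so they preserve these partitions. If $[B]\in T_1$, then by minimality some cycle meets $T_1$ only in $[B]$. Following that cycle downward from $B$ leads to a member of $\cC(B)$ equivalent to $B$. Finally, $\cR$ is either $\{X\}$ or $\cC(X)$.
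\end{proof}

The admissible balls therefore form a forest with root set $\cR$, whose leaves are the terminal balls.

\begin{definition}
For $t=[B]\in T_1$, remove one ball of type $t$ from $\cC(B)$, and let $\delta_t\in\bz^T$ count the remaining balls by type. Thus $\delta_t\geq0$ and $\delta_t\neq0$. A type is \emph{abundant} if it lies in the support of some $\delta_t$, and \emph{scarce} otherwise. The same words apply to admissible balls. Let $A$ be the set of abundant types.
\end{definition}

Inequalities between vectors, or between a vector and a number, are always meant entrywise.

If $B$ is abundant and non-terminal, then all members of $\cC(B)$ are abundant. If $B$ is scarce and non-terminal, then $\cC(B)$ consists of one ball equivalent to $B$ and at least one abundant ball. So each scarce non-terminal $R\in\cR$ begins a chain $R=R^0\supsetneq R^1\supsetneq\cdots$ of equivalent balls with $R^{k+1}\in\cC(R^k)$. These finitely many chains contain all scarce non-terminal balls.

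\begin{lemma}\label{lem:poles}
The poles are the intersection points of these chains. If $f\colon B\to X$ is a locally determined embedding and $x\in B$, then $f(x)$ is a pole if and only if $x$ is, and in that case their chains have the same type.
\end{lemma}

\begin{proof}
The intersection points are the points that lie in infinitely many scarce balls. As $f$ is rigid on a ball about $x$, the second assertion holds with ``intersection point'' in place of ``pole''. In particular, the intersection points have finite orbits.

Let $s$ be an abundant type. There are a ball $B$, distinct $B',D\in\cC(B)$ with $[D]=s$, and a map $h\in\sm(B,B')$. The balls $h^k(D)$, $k\ge0$, are pairwise disjoint. By Remark~\ref{rem:orbit}, every point of every ball of type $s$ has an infinite orbit.

Each $R^k\setminus R^{k+1}$ is a non-empty union of abundant balls, so the intersection points are poles. Conversely, a pole lies in no abundant ball and in no terminal ball, so it lies in every member of one of the chains.
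\end{proof}

We write $\Pi$ for the finite set of poles and $R_x^0\supsetneq R_x^1\supsetneq\cdots$ for the chain at $x\in\Pi$.

\begin{remark}
Suppose that all balls of $X$ fall into finitely many classes. By Remark~\ref{rem:orbit}, only finitely many balls are then non-active. It follows that the poles are just the non-isolated points with finite orbits.
\end{remark}

\section{The cube complex associated to a finite similarity structure}\label{sec:complex}

Hypothesis~\ref{hyp} is in force in this section and the next two. Our aim here is to construct a contractible cube complex $S$ and a map from $S$ to a Euclidean space. The complex is that of \cite[Section 3]{FH}, restricted to admissible balls and reduced by Stein's method \cite{Stein}; compare \cite{FH2,FarleyCube}.

\begin{definition}
A \emph{piece} is a class $b=[f,B]$, where $B$ is an admissible ball, $f\colon B\to X$ is a locally determined embedding, and $(f,B)$ is identified with $(f',B')$ if $f=f'h$ for some $h\in\sm(B,B')$. The \emph{type} of $b$ is $[B]$ and its \emph{image} is $f(B)$. If $b$ is non-terminal, put
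\[
\ex(b)=\{[f|D,D] : D\in\cC(B)\}.
\]
A \emph{vertex} is a finite set of pieces whose images partition $X$. To \emph{expand} a vertex at one of its non-terminal pieces $b$ is to replace $b$ by $\ex(b)$. We write $v\le w$ if $w$ is obtained from $v$ by finitely many expansions.
\end{definition}

The set $\ex(b)$ is well defined by Lemma~\ref{lem:loop}. Iterating $\ex$ on the pieces of a vertex $v$ produces a forest with root set $v$. For $w\geq v$, let $E(v,w)$ be the set of pieces expanded on the way from $v$ to $w$. It consists of the nodes whose images properly contain the image of a piece of $w$, so it does not depend on the route. The map $w\mapsto E(v,w)$ is an order isomorphism from $\{w:w\geq v\}$ to the collection of finite sets of non-terminal nodes that are closed under taking parents. Also $E(v,z)=E(v,w)\sqcup E(w,z)$ when $v\le w\le z$.

We identify an admissible ball with the piece given by its inclusion into $X$, and call such pieces \emph{positive}. Thus $[f,B]$ is positive exactly when $f$ is rigid on $B$. Let $v_*$ be the vertex $\cR$. The vertices $v\geq v_*$ are the partitions of $X$ into admissible balls.

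\begin{lemma}\label{lem:directed}
Any two vertices have a common upper bound.
\end{lemma}

\begin{proof}
Terminal pieces are positive: this is clear for singletons, and follows from Remark~\ref{rem:orbit} for non-active balls. A locally determined embedding is rigid on all but finitely many balls. Hence every vertex expands to a vertex $v\geq v_*$. Two such vertices $v,w$ have the upper bound corresponding to $E(v_*,v)\cup E(v_*,w)$.
\end{proof}

\begin{definition}
An interval $[v,w]$ is \emph{elementary} if $E(v,w)\subseteq v$. It is then a Boolean lattice, and its order complex is a triangulated cube. Let $S$ be the cube complex formed by these cubes. For a set $U$ of vertices, let $S(U)$ consist of the cubes with all vertices in $U$.
\end{definition}

\begin{proposition}\label{prop:contractible}
If $U$ is non-empty and closed under expansion, then $S(U)$ is contractible.
\end{proposition}

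\begin{proof}
The order complex $|U|$ is contractible, since $U$ is directed. We build it from $S(U)$ by adding the complexes $|[v,w]|$ of the non-elementary intervals, in order of increasing $|E(v,w)|$. Each is contractible and is attached along the suspension of $|(v,w)|$. It is therefore enough to show that $|(v,w)|$ is contractible. For $z\in(v,w]$, define $z_0$ by $E(v,z_0)=E(v,z)\cap v$. The map $z\mapsto z_0$ preserves order, and $w_0\in(v,w)$. The inequalities $z\geq z_0\leq w_0$ now contract $|(v,w)|$.
\end{proof}

\subsection*{Counting expansions}

By Lemma~\ref{lem:poles}, the image of a scarce non-terminal piece contains exactly one pole, and the images of other pieces contain none. For $x\in\Pi$, let $p_x(v)$ be the piece of $v$ whose image contains $x$. Its type is $[R_x^0]$. The \emph{successor} of a scarce non-terminal piece $b$ is the unique scarce member of $\ex(b)$.

\begin{definition}
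Let $J=(A\cap T_1)\sqcup\Pi$. The \emph{kind} of a non-terminal piece is its type if it is abundant, and the pole in its image if it is scarce. Give $\br^J$ the inner product with orthonormal basis $(e_j)_{j\in J}$. Define a linear map $\delta\colon\br^J\to\br^A$ by $\delta(e_j)=\delta_t$, where $t$ is the type of the pieces of kind $j$.

For a vertex $v$, let $\tau(v)\in\bz^A$ count its abundant pieces by type. For $v\le z$, let $c(v,z)\in\bz^J$ count the members of $E(v,z)$ by kind. Put
\[
\kappa(v)=c(v_*,z)-c(v,z),
\]
where $z$ is any common upper bound of $v$ and $v_*$.
\end{definition}

By Lemma~\ref{lem:directed} and the additivity of $E$, the choice of $z$ does not matter. An expansion of kind $j$ adds $e_j$ to $\kappa$, adds $\delta(e_j)$ to $\tau$, and preserves the number of pieces of each scarce type. So the latter numbers are the same for all vertices, and
\begin{equation}\label{eq:tau}
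\tau(v)=\tau(v_*)+\delta(\kappa(v)).
\end{equation}
We extend $\kappa$ affinely over cubes.

\begin{remark}\label{rem:full}
Call $v$ \emph{full} if $\tau(v)\geq1$. Every type occurs in some vertex, and expansions never decrease $\tau$, so full vertices exist by Lemma~\ref{lem:directed}. If $v$ is full and $k\in\bz^J$ is non-negative, then some $w\geq v$ has $\kappa(w)=\kappa(v)+k$. Also $\delta(1,\dots,1)\geq1$. Thus there are vertices for which all entries of $\kappa$ and $\tau$ are as large as we wish.
\end{remark}

\begin{remark}\label{rem:level}
If $p_x(v)=p_x(w)$, then $\kappa(v)_x=\kappa(w)_x$. Indeed, for a common upper bound $z$, both $c(v,z)_x$ and $c(w,z)_x$ equal the number of successor steps from $p_x(v)$ to $p_x(z)$. This number is unique, since each step shrinks the image.
\end{remark}

\subsection*{Links}

A \emph{move} $a$ at a vertex $v$ is one of the following.
\begin{enumerate}
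\item The expansion at a non-terminal piece $b\in v$. Its \emph{support} is $\{b\}$.
\item The \emph{contraction} to a non-terminal piece $b$ with $\ex(b)\subseteq v$, which replaces $\ex(b)$ by $b$. Its \emph{support} is $\ex(b)$.
\end{enumerate}
The \emph{kind} $j$ of $a$ is that of $b$. We write $d(a)$ for the resulting change in $\kappa$, which is $e_j$ in the first case and $-e_j$ in the second. The support of $a$ contains $p_x(v)$ if and only if $a$ has kind $x$. Two moves are \emph{disjoint} if their supports are.

A cube $[z,w]$ containing $v$ determines pairwise disjoint moves at $v$, namely the contractions to the members of $E(z,v)$ and the expansions at the members of $E(v,w)$. Every set of pairwise disjoint moves comes from exactly one cube. Hence the link $\lk(v)$ is the simplicial complex of sets of pairwise disjoint moves at $v$.

\begin{lemma}\label{lem:moves}
Let $v$ be a vertex. If $t\in A\cap T_1$, then any subset of $v$ made up of one piece of type $t$ and further pieces counted by $\delta(e_t)$ supports a contraction of kind $t$. If $x\in\Pi$, then any subset made up of $p_x(v)$ and further pieces counted by $\delta(e_x)$ supports a contraction of kind $x$.
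\end{lemma}

\begin{proof}
Let $B$ be a ball of type $t$, or let $B=R_x^0$, respectively. The subset can be indexed as $\{[f_D,B_D]:D\in\cC(B)\}$ in such a way that there are maps $h_D\in\sm(D,B_D)$. Define $f\colon B\to X$ by $f|D=f_Dh_D$, and contract to $[f,B]$.
\end{proof}

\section{Connectivity of descending links and of convex regions}\label{sec:connectivity}

We keep the notation of Section~\ref{sec:complex}. The purpose of this section is to prove Theorem~\ref{thm:convex}, which bounds from below the connectivity of the part of $S$ lying over a thickened convex cone. Fix an integer $m\geq0$. As usual, $(-1)$-connected means non-empty, and $k$-connected is no condition when $k<-1$.

\begin{definition}
A \emph{pole weight} is a non-zero vector $u\in\br^J$ with $u\geq0$ whose support lies in $\Pi$. A closed convex cone $Z\subseteq\ker\delta$ is \emph{$m$-tame} if no pole weight $u$ with at most $m$ non-zero entries satisfies $\ip{u}{Z}\le0$.
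\end{definition}

Here $\ip uZ\le 0$ means that $\ip uz\le0$ for all $z\in Z$. Every such cone is $0$-tame.

\begin{lemma}\label{lem:epsilon}
If $Z$ is $m$-tame, then there is $\varepsilon\in(0,1)$ such that every unit vector $u$ with $\ip uZ\leq0$ satisfies one of the following:
\begin{enumerate}
\item[(a)] $|u_t|>\varepsilon$ for some $t\in A\cap T_1$;
\item[(b)] $u_x<-\varepsilon$ for some $x\in\Pi$;
\item[(c)] $u_x>\varepsilon$ for at least $m+1$ poles $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
By tameness, each such $u$ satisfies one of the conditions for some $\varepsilon>0$. The conditions define open sets that grow as $\varepsilon$ decreases, and the vectors in question form a compact set.
\end{proof}

The next lemma is a form of the familiar bad simplex argument; see \cite{HV}. We write $|\sigma|$ for the number of vertices of a simplex $\sigma$.

\begin{lemma}\label{lem:bad}
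Let $M$ be a set of vertices of a simplicial complex $L$. For each simplex $\sigma$ with no vertex in $M$, including $\sigma=\emptyset$, suppose that
\[
L_\sigma=\{\omega\subseteq M:\omega\cup\sigma\in L\}
\]
is $(m-1-|\sigma|)$-connected. Then $L$ is $(m-1)$-connected.
\end{lemma}

\begin{proof}
Let $L^k$ consist of the simplices with at most $k$ vertices outside $M$. Then $L^0=L_\emptyset$ is $(m-1)$-connected. We obtain $L^k$ from $L^{k-1}$ by attaching the contractible complexes $\sigma*L_\sigma$, for $|\sigma|=k$, along $\partial\sigma*L_\sigma$. The latter is the $(k-1)$-fold suspension of $L_\sigma$, so it is $(m-2)$-connected. Such attachments preserve $(m-1)$-connectedness.
\end{proof}

Fix an integer $C\geq1$ with $|\cC(B)|\leq C$ whenever $[B]\in T_1$, and put
\[
N_m=(m+1)(Cm+1)C.
\]
The support of any move has at most $C$ members.

\begin{proposition}\label{prop:link}
Let $v$ be a vertex with $\tau(v)\geq N_m$. Let $u\in\br^J$ and $\varepsilon>0$ satisfy one of (a), (b), (c). Call a move $a$ \emph{steep} if $\ip u{d(a)}<-\varepsilon$. Suppose that $L$ is a subcomplex of $\lk(v)$ with the following properties.
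\begin{enumerate}
\item[(L1)] Each vertex $a$ of $L$ satisfies $\ip u{d(a)}\leq\varepsilon$.
\item[(L2)] If $\sigma$ is a possibly empty simplex of $L$ with $|\sigma|\leq m$, and $a$ is a steep move disjoint from all moves in $\sigma$, then $\sigma\cup\{a\}\in L$.
\end{enumerate}
Then $L$ is $(m-1)$-connected.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:bad} to a set $M$ of steep moves, chosen below. These are vertices of $L$ by (L2). Let $\sigma\in L$ have no vertex in $M$. We may assume $k=|\sigma|\leq m$. Put
\[
\Lambda_\sigma=\{\omega\subseteq M:\omega\cup\sigma\in\lk(v)\}.
\]
Repeated use of (L2) shows that $L_\sigma$ and $\Lambda_\sigma$ have the same $(m-k)$-skeleton. So it suffices to show that $\Lambda_\sigma$ is $(m-k-1)$-connected. The supports of the moves in $\sigma$ contain at most $Cm$ pieces in all.

In case (a), let $M$ consist of $Cm+1$ pairwise disjoint moves of kind $t$. We take expansions if $u_t<-\varepsilon$ and contractions if $u_t>\varepsilon$. They exist by Lemma~\ref{lem:moves} and the bound on $\tau(v)$. At least one is disjoint from all moves in $\sigma$, so $\Lambda_\sigma$ is a non-empty simplex.

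In case (b), let $M$ consist of the expansion at $p_x(v)$. Any other move whose support contains $p_x(v)$ is a contraction $a$ of kind $x$. Then $\ip u{d(a)}=-u_x>\varepsilon$, so $a\notin L$ by (L1). Hence $\Lambda_\sigma$ is a point.

In case (c), choose distinct poles $x_0,\dots,x_m$ with $u_{x_i}>\varepsilon$. Let $M=M_0\cup\dots\cup M_m$, where $M_i$ consists of $Cm+1$ contractions of kind $x_i$, and no abundant piece lies in the supports of two members of $M$. Again this is possible by Lemma~\ref{lem:moves} and the bound on $\tau(v)$. Two members of $M$ are disjoint exactly when they lie in different sets $M_i$. So $\Lambda_\sigma$ is the join of the discrete sets
\[
M_i'=\{a\in M_i: a\text{ is disjoint from all moves in }\sigma\}.
\]
If $\sigma$ has no move of kind $x_i$, then $M_i'\neq\emptyset$. Thus at least $m+1-k$ factors are non-empty, and the join is $(m-k-1)$-connected.
\end{proof}

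\begin{definition}
For a closed convex set $P\subseteq\br^J$ and $\rho>0$, put
\[
S_\rho(P)=S\bigl(\{v:\operatorname{dist}(\kappa(v),P)\leq\rho\}\bigr).
\]
Let $Z$ be $m$-tame, with $\varepsilon$ as in Lemma~\ref{lem:epsilon}. A pair $(\rho,y_0)$ with $y_0\in\br^J$ is \emph{suitable for $(Z,m)$} if $\rho\geq3(m+1)^2/(2\varepsilon)$ and
\[
\tau(v_*)+\delta(y)\geq N_m\quad\text{whenever }|y-y_0|\leq\rho.
\]
\end{definition}

If $\rho$ is large and $y_0$ is then taken to be a large multiple of $(1,\dots,1)$, the pair is suitable. It stays suitable when $y_0$ is translated by an element of $\ker\delta$.

\begin{theorem}\label{thm:convex}
Let $Z$ be $m$-tame, let $(\rho,y_0)$ be suitable for $(Z,m)$, and put $Y=S_\rho(y_0+Z)$.
\begin{enumerate}
\item If $Q\subseteq[0,\infty)^J$ is compact and convex and contains $0$, then the pair $(S_\rho(y_0+Z+Q),Y)$ is $m$-connected.
\item $Y$ is $(m-1)$-connected.
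\end{enumerate}
\end{theorem}

\begin{proof}
(1) Put $\eta=\varepsilon/3$, so that $2\rho\eta\geq(m+1)^2$ and $\rho>\eta$. The closed convex sets $y_0+Z+sQ$ increase with $s\in[0,1]$. By subdividing $[0,1]$ finely, we reduce to showing that $(S_\rho(P'),S_\rho(P))$ is $m$-connected, where $P\subseteq P'$ are two of these sets and every point of $P'$ is within $\eta$ of $P$.

Enumerate the vertices of $S_\rho(P')$ that are not in $S_\rho(P)$ in any order, and add them one at a time. With each vertex $v$, add the cubes all of whose vertices are now present. Up to homotopy, this attaches a cone over the \emph{descending link} $L\subseteq\lk(v)$ formed by the added cubes, as in \cite{BB}. It suffices to show that $L$ is $(m-1)$-connected, and we do so using Proposition~\ref{prop:link}.

We have $\kappa(v)\in y+Z+Q$ for some $y$ with $|y-y_0|\le\rho$. Since $\delta$ vanishes on $Z$ and is non-negative on $Q$, equation \eqref{eq:tau} gives $\tau(v)\geq N_m$.

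Let $p$ be the point of $P$ nearest to $\kappa(v)$, and write $\kappa(v)-p=ru$ with $|u|=1$ and $\rho<r\leq\rho+\eta$. By convexity, $\ip u{y-p}\leq0$ for all $y\in P$. As $p+Z\subseteq P$, we get $\ip uZ\le0$. So $u$ satisfies (a), (b) or (c). Every vertex $w$ of $S_\rho(P')$ has $\kappa(w)$ within $\rho+\eta$ of $P$, and therefore
\begin{equation}\label{eq:half}
\ip u{\kappa(w)-\kappa(v)}\leq\rho+\eta-r<\eta.
\end{equation}
This gives (L1).

Let $\sigma$ and $a$ be as in (L2). The vertices of the cube of $\sigma\cup\{a\}$ are the vertices $w$ of the cube of $\sigma$, which are present, and the vertices $w'$ obtained from them by performing $a$. Put $q=\kappa(w')-\kappa(v)$. Then $|q|\leq m+1$, and $\ip uq<\eta-\varepsilon=-2\eta$ by \eqref{eq:half}. Hence
\[
|\kappa(w')-p|^2=|ru+q|^2\leq r^2-4r\eta+(m+1)^2\leq r^2-2r\eta\leq(r-\eta)^2\leq\rho^2.
\]
So $w'$ lies in $S_\rho(P)$ and is also present. This gives (L2).

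(2) Take $Q=[0,k]^J$ for $k=1,2,\dots$, and let $U$ be the union of the vertex sets of the complexes $S_\rho(y_0+Z+Q)$. The set $U$ is closed under expansion, and it is non-empty by Remark~\ref{rem:full}. So $S(U)$ is contractible by Proposition~\ref{prop:contractible}. By (1), the pair $(S(U),Y)$ is $m$-connected. Thus $Y$ is $(m-1)$-connected.
\end{proof}

\section{Essential cycles in the cube complex}\label{sec:cycles}

With the same notation, we now show that Theorem~\ref{thm:convex}(2) is sharp, in the strong form needed for Brown's criterion. Homology has integer coefficients.

\begin{theorem}\label{thm:cycle}
Let $Z$, $(\rho,y_0)$ and $Y$ be as in Theorem~\ref{thm:convex}. Suppose that $u$ is a pole weight with exactly $m+1$ non-zero entries and $\ip uZ\leq0$. Let $K\supseteq Y$ be a subcomplex of $S$ on which $\ip u{\kappa(\cdot)}$ is bounded above. Then $\widetilde H_m(Y)\to\widetilde H_m(K)$ is non-zero.
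\end{theorem}

\begin{proof}
Let $I$ be the support of $u$, let $\alpha=\min_{x\in I}u_x$, and write $h=\ip u{\kappa(\cdot)}$. Fix an integer $\ell$ with $\ell\alpha>\rho|u|$. By Remark~\ref{rem:full}, there is a vertex $w$ with
\[
h(w)>\sup\nolimits_K h,\qquad\kappa(w)-y_0\geq\ell,\qquad\tau(w)\geq2(m+1)\ell C.
\]
Let $S'=S(\{v:h(v)<h(w)\})$. Since $K\subseteq S'$, it is enough to show that $\widetilde H_m(Y)\to\widetilde H_m(S')$ is non-zero.

We first construct a sphere. Choose pairwise disjoint sets $F_x(k)\subseteq w$, for $x\in I$ and $0<|k|\leq\ell$, where $F_x(k)$ consists of abundant pieces counted by $\delta(e_x)$. Put $b_x(0)=p_x(w)$. By Lemma~\ref{lem:moves}, we can successively choose pieces $b_x(\pm k)$, for $1\le k\le\ell$, with
\[
\ex(b_x(\pm k))=\{b_x(\pm(k-1))\}\cup F_x(\pm k).
\]
For an integer point $\mathbf k=(k_x)$ of $\Omega=[-\ell,\ell]^I$, let $\phi(\mathbf k)$ be the vertex obtained from $w$ by performing, for each $x$, the $|k_x|$ contractions that lead to $b_x(k_x)$. Contractions belonging to different poles are disjoint, so $\phi$ extends to a cubical map $\Omega\to S$. We have $\kappa(\phi(\mathbf k))=\kappa(w)-\sum_x|k_x|e_x$.

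The set
\[
Q=\{q\in\br^J: 0\leq q\leq\kappa(w)-y_0,\ \ip u{y_0+q}\leq h(w)-\ell\alpha\}
\]
is compact and convex and contains $0$. Put $Y'=S_\rho(y_0+Z+Q)$. On $\partial\Omega$ some $|k_x|$ equals $\ell$, so $\phi(\partial\Omega)\subseteq Y'$. On $Y'$ we have $h\leq h(w)-\ell\alpha+\rho|u|<h(w)$, so $Y'\subseteq S'$. By Theorem~\ref{thm:convex}(1), the map $\widetilde H_m(Y)\to\widetilde H_m(Y')$ is onto. It remains to show that the $m$-sphere $\phi|\partial\Omega$ represents a non-zero class in $\widetilde H_m(S')$.

For $x\in I$ and a vertex $v$, define
\[
g_x(v)=\begin{cases}
0&\text{if }p_x(v)=b_x(0),\\
1&\text{if $b_x(1)$ is $p_x(v)$ or an iterated successor of $p_x(v)$},\\
-1&\text{otherwise.}
\end{cases}
\]
The first two cases exclude each other, because $b_x(1)$ has a larger image than $b_x(0)$. On a cube, $p_x$ is constant or depends on a single coordinate, and different poles use different coordinates. So $g=(g_x)$ extends to a map $S\to\br^I$ that is affine on cubes.

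No edge joins the values $1$ and $-1$ of $g_x$. To see this, let $v'$ be the expansion of $v$ at $p_x(v)$. If $g_x(v)=1$, then $g_x(v')\in\{0,1\}$. If $g_x(v')=1$, then $g_x(v)=1$.

It follows that if $g$ vanishes somewhere on a cube, then it vanishes at a vertex $v$ of that cube. Such a vertex has $p_x(v)=p_x(w)$ for all $x\in I$, so $h(v)=h(w)$ by Remark~\ref{rem:level}. Hence $g(S')\subseteq\br^I\setminus\{0\}$.

Finally, $g_x(\phi(\mathbf k))$ is the sign of $k_x$. This is clear for $k_x\geq0$. For $k_x<0$ it holds because the image of $b_x(k_x)$ misses the images of the pieces in $F_x(1)$. So $g\phi$ truncates each coordinate to $[-1,1]$. On $\partial\Omega$, the straight-line homotopy from $g\phi$ to the inclusion avoids $0$. Thus $g\phi|\partial\Omega$ generates $\widetilde H_m(\br^I\setminus\{0\})\cong\bz$, and $\phi|\partial\Omega$ is non-zero in $\widetilde H_m(S')$.
\end{proof}

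\section{The action of an FSS group on the cube complex}\label{sec:action}

In this section we combine the last two theorems with Brown's criterion to prove the Main Theorem. Hypothesis~\ref{hyp} is assumed except in Theorem~\ref{thm:mainbody}.

The rule $\gamma[f,B]=[\gamma f,B]$, called the zipper action in \cite{Hughes,FH}, preserves types and commutes with $\ex$. It therefore gives an action of $\Gamma$ on $S$. Let $\PG$ be the subgroup that fixes every pole. It has finite index in $\Gamma$, and it also preserves kinds.

\begin{lemma}\label{lem:orbits}
Stabilizers of cubes are finite. If $\tau(v)=\tau(w)$, then there is a type-preserving bijection $v\to w$ taking each $p_x(v)$ to $p_x(w)$, and every such bijection is induced by an element of $\PG$.
\end{lemma}

\begin{proof}
The stabilizer of a cube fixes its least vertex $v$. A subgroup of finite index fixes every piece $[f,B]\in v$. An element $\gamma$ of this subgroup is determined by the maps $f^{-1}\gamma f\in\sm(B,B)$, so the subgroup is finite.

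A bijection as described exists because $p_x(v)$ and $p_x(w)$ have the same type, and all vertices have the same number of pieces of each scarce type. Whenever it takes $[f,B]$ to $[f',B']$, choose $h\in\sm(B,B')$ and define $\gamma=f'hf^{-1}$ on $f(B)$. Then $\gamma\in\Gamma$ induces the bijection. For each pole $x$, the point $\gamma x$ is a pole in the image of $p_x(w)$, so $\gamma x=x$.
\end{proof}

For $\gamma\in\PG$, the vector
\[
\iota(\gamma)=\kappa(\gamma v)-\kappa(v)
\]
is unchanged when $v$ is expanded, so it is independent of $v$. Thus $\iota\colon\PG\to\bz^J$ is a homomorphism. It is a version of Matui's index map \cite{Matui}, and for Houghton's groups it is the translation vector.

\begin{lemma}\label{lem:index}
The homomorphism $\iota$ has the following properties.
\begin{enumerate}
\item Its image is $\bz^J\cap\ker\delta$. Vertices with the same value of $\kappa$ lie in the same orbit of $\ker\iota$.
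\item If $\gamma\in\PG$ and $x\in\Pi$, then $\gamma(R_x^k)=R_x^{k+\iota(\gamma)_x}$ for all large $k$. There is a constant $c_x>0$, independent of $\gamma$, with $\log\smod(\gamma,x)=-c_x\,\iota(\gamma)_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The action preserves $\tau$, so the image lies in $\ker\delta$ by \eqref{eq:tau}. Write $k\in\bz^J\cap\ker\delta$ as $k^+-k^-$ with $k^\pm\geq0$ integral. Expand a full vertex $v$ to vertices $v^\pm$ with $\kappa(v^\pm)=\kappa(v)+k^\pm$. Then $\tau(v^+)=\tau(v^-)$. By Lemma~\ref{lem:orbits}, some $\gamma\in\PG$ takes $v^-$ to $v^+$, and $\iota(\gamma)=k$. The second assertion follows from \eqref{eq:tau} and Lemma~\ref{lem:orbits} in the same way.

(2) Let $v$ be a common upper bound of $v_*$ and $\gamma^{-1}v_*$. Then $v$ and $\gamma v$ are partitions into admissible balls, and $\gamma$ is rigid on each ball of $v$. We have $p_x(v)=R_x^k$ and $p_x(\gamma v)=R_x^l$, where $k=\kappa(v)_x$ and $l=\kappa(\gamma v)_x$. So $\gamma$ carries $R_x^{k+i}$ to $R_x^{l+i}$ for every $i\geq0$. A map in $\sm(R_x^0,R_x^1)$ carries each $R_x^i$ to $R_x^{i+1}$. If its modulus is $\lambda$, then $\operatorname{diam}R_x^i=\lambda^i\operatorname{diam}R_x^0$, and so $\lambda<1$. Hence $\smod(\gamma,x)=\lambda^{l-k}$.
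\end{proof}

\begin{definition}
For a subgroup $G\leq\Gamma$, let $\mu(G)$ be the least cardinality of a set $I\subseteq\Pi$ such that no element of $G$ attracts at all points of $I$. If there is no such set, put $\mu(G)=\infty$.
\end{definition}

We always have $\mu(G)\geq1$. Taking powers shows that $\mu$ is unchanged on passing to a subgroup of finite index. The same is true of the properties $F_m$ and $FP_m$.

\begin{lemma}\label{lem:gordan}
Let $G\leq\PG$, and let $W$ be the real span of $\iota(G)$. Then $W$ is $m$-tame if and only if $m<\mu(G)$.
\end{lemma}

\begin{proof}
Let $I\subseteq\Pi$ be non-empty. By Lemma~\ref{lem:index}(2), some element of $G$ attracts at all points of $I$ if and only if some vector of $\iota(G)$ is positive in all coordinates of $I$. Rational multiples of vectors of $\iota(G)$ are dense in $W$. So this happens if and only if the projection of $W$ to $\br^I$ meets the open positive orthant. By the separation theorem for convex sets, it fails to do so if and only if some pole weight with support in $I$ is orthogonal to $W$. Since $W$ is a subspace, orthogonality is the same as $\ip uW\leq0$.
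\end{proof}

We need the following special cases of results in \cite[Sections 1--3]{Brown}.

\begin{theorem}[Brown]\label{thm:brown}
Let a group $G$ act cellularly on a CW complex $K$ with finite cell stabilizers.
\begin{enumerate}
\item If $K$ is $(m-1)$-connected and has finitely many orbits of cells, then $G$ has type $F_m$.
\item Suppose that $K$ is contractible and is the union of invariant subcomplexes $K_0\subseteq K_1\subseteq\cdots$, each with finitely many orbits of cells. If $G$ has type $FP_{m+1}$, then $\widetilde H_m(K_0)\to\widetilde H_m(K_i)$ is zero for some $i$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:length}
Let $\ker\iota\leq G\leq\PG$. Then $G$ has type $F_m$ for every $m<\mu(G)$. If $\mu(G)<\infty$, then $G$ does not have type $FP_{\mu(G)}$.
\end{proposition}

\begin{proof}
Let $W$ be the span of $\iota(G)$. For any $r>0$ and $y_0$, the complex $S_r(y_0+W)$ is $G$-invariant, and we claim that it has finitely many orbits of cubes. As $\iota(G)$ is a lattice in $W$, it has finitely many orbits on the integer points within $r$ of $y_0+W$. By Lemma~\ref{lem:index}(1), there are then finitely many $G$-orbits of vertices. Each vertex is the least vertex of only finitely many cubes, and the claim follows.

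Let $0\le m<\mu(G)$. Then $W$ is $m$-tame, and we choose $(\rho,y_0)$ suitable for $(W,m)$. By Theorem~\ref{thm:convex}, the complex $S_\rho(y_0+W)$ is $(m-1)$-connected. So $G$ has type $F_m$.

Suppose further that $\mu(G)=m+1$. By Lemma~\ref{lem:gordan}, some pole weight $u$ with exactly $m+1$ non-zero entries is orthogonal to $W$. The complexes $K_i=S_{\rho+i}(y_0+W)$ exhaust the contractible complex $S$, and $\ip u{\kappa(\cdot)}$ is bounded on each of them. By Theorem~\ref{thm:cycle}, none of the maps $\widetilde H_m(K_0)\to\widetilde H_m(K_i)$ is zero. So $G$ does not have type $FP_{m+1}$.
\end{proof}

In terms of $\mu$, Theorem~\ref{thm:main} reads as follows.

\begin{theorem}[Main Theorem]\label{thm:mainbody}
Let $\Gamma$ be any FSS group and let $m\geq1$. The following are equivalent: (1) $\Gamma$ has type $F_m$; (2) $\Gamma$ has type $FP_m$; (3) Hypothesis~\ref{hyp} holds and $m<\mu(\Gamma)$.
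\end{theorem}

\begin{proof}
Condition (1) implies (2) for all groups. Assume (2). Then $\Gamma$ is finitely generated, so Hypothesis~\ref{hyp} holds by Proposition~\ref{prop:fg}. The subgroup $\PG$ has finite index, so it has type $FP_m$. Proposition~\ref{prop:length} gives $m<\mu(\PG)=\mu(\Gamma)$, which is (3). If (3) holds, the same proposition shows that $\PG$, and hence $\Gamma$, has type $F_m$.
\end{proof}

\subsection*{Computing the invariant $\mu$}

Call $\nu\in\br^A$ \emph{additive} if $\nu([B])=\sum_{D\in\cC(B)}\nu([D])$ for every non-terminal abundant ball $B$. The \emph{flux} of $\nu$ at a pole $x$ is the sum of $\nu([D])$ over the abundant members $D$ of $\cC(R_x^0)$. The values of $\nu$ may be negative.

\begin{corollary}\label{cor:linear}
Consider the additive $\nu$ whose fluxes are all non-negative and not all zero. If there are none, then $\mu(\Gamma)=\infty$ and $\Gamma$ has type $F_\infty$. Otherwise, $\mu=\mu(\Gamma)$ is the least number of poles at which such a $\nu$ has positive flux, and $\Gamma$ has type $F_{\mu-1}$ but not $FP_\mu$.
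\end{corollary}

\begin{proof}
The matrix of $\delta$ is integral, so $\iota(\PG)$ spans $\ker\delta$ by Lemma~\ref{lem:index}(1). The vectors orthogonal to $\ker\delta$ are those of the form $u_j=\ip\nu{\delta(e_j)}$ with $\nu\in\br^A$. Such a vector is supported in $\Pi$ exactly when $\nu$ is additive, and $u_x$ is the flux at $x$. Now apply Lemma~\ref{lem:gordan} and Theorem~\ref{thm:mainbody}.
\end{proof}

\begin{remark}\label{rem:rich}
We deduce \cite[Theorem 1.1]{FH}. In that paper, pieces $[f,B]$ are formed from arbitrary balls and are expanded along children. Richness in simple contractions means that every sufficiently large set of pieces with disjoint images admits a contraction. Assume this, and assume that there are finitely many classes of balls.

Let $\mathcal I$ be the set of classes $s$ for which there are arbitrarily large sets of pieces of class $s$ with disjoint images. It contains $A$. For $s\in\mathcal I$, repeated contraction and the pigeonhole principle give a class $\psi(s)\in\mathcal I$ of non-singleton balls whose children all have class $s$. The map $\psi$ is injective, so it permutes $\mathcal I$. Hence a ball of abundant type $s$ can be partitioned into $q\geq2$ balls of type $s$. An additive $\nu$ then satisfies $\nu(s)=q\nu(s)$. So $\nu=0$, and $\Gamma$ has type $F_\infty$ by Corollary~\ref{cor:linear}.
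\end{remark}

The next two examples use the tree-like presentations of \cite[Section 9]{FH}. A rule $t\to t_1\cdots t_k$ says that a node labeled $t$ has children labeled $t_1,\dots,t_k$, and a letter without a rule labels a leaf. The space $X$ is the end space, leaves included, of the tree grown from the letter $o$. The structure $\sm$ consists of the canonical identifications between subtrees with the same label.

\begin{example}
Let $n\geq2$, and take the rules $o\to r_1\cdots r_n$ and $r_i\to r_iw_i$, where each $w_i$ is a non-empty word in two leaf letters $p,q$. There are $n$ poles, and every $\nu$ is additive. If all $w_i$ equal $p$, then $\Gamma=H_n$ and $\mu=n$. If all $w_i$ equal $pq$, then again $\mu=n$; compare \cite{CKM}.

Now let $k$ of the words be $pqq$ and the others $pq$, where $0<k<n$. The two fluxes $\nu(p)+2\nu(q)$ and $\nu(p)+\nu(q)$ can be prescribed independently, so $\mu=\min\{k,n-k\}$. Thus adding one letter to one rule can turn a group of type $F_{n-1}$ into a group that is not finitely generated.
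\end{example}

\begin{example}
Let $k\geq2$ and $l\geq0$, and take the rules
\[
o\to r^ks^l,\qquad r\to ra,\qquad s\to sb,\qquad a\to aab,\qquad b\to abb.
\]
Here $X$ is a Cantor set with $k+l$ poles, and $A=\{a,b\}$. Additivity means $\nu(a)+\nu(b)=0$. The flux is $\nu(a)$ at $k$ poles and $-\nu(a)$ at the other $l$. So $\Gamma$ has type $F_{k-1}$ but not $FP_k$ if $l=0$, and it has type $F_\infty$ if $l\geq1$.
\end{example}

\begin{example}\label{ex:shift}
Take a finite directed graph in which every vertex has an outgoing edge, and let $X$ be its space of one-sided infinite paths, with the usual ultrametric. The prefix replacements $\alpha\xi\mapsto\beta\xi$, where $\alpha$ and $\beta$ are finite paths with the same endpoint, generate a finite similarity structure with finitely many classes of balls. Corollary~\ref{cor:linear} therefore computes the finiteness properties of the resulting group from the graph. If the graph is strongly connected and is not a cycle, this is the group studied in \cite{Matui}. In that case all orbits are infinite, so there are no poles.
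\end{example}

\section{Subgroups and $\Sigma$-invariants of FSS groups}\label{sec:subgroups}

We continue to assume Hypothesis~\ref{hyp}. In this section we extend the Main Theorem to subgroups containing $[\PG,\PG]$, and then compute the $\Sigma$-invariants of $\PG$. Both results rest on the following lemma.

\begin{lemma}\label{lem:torsion}
The group $\ker\iota$ is generated by elements of finite order.
\end{lemma}

\begin{proof}
Let $\Delta\leq\ker\iota$ be generated by the stabilizers in $\PG$ of all vertices. These are finite groups, so it suffices to prove $\Delta=\ker\iota$. Write $\bar v$ for the $\Delta$-orbit of a full vertex $v$.

By Lemma~\ref{lem:orbits}, the stabilizer of $v$ is transitive on the pieces of $v$ of a given kind $j$. So expansion at a piece of kind $j$ induces a well-defined map $\theta_j$ on the set of orbits $\bar v$. These maps commute, since expansions at different pieces commute.

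Each $\theta_j$ is injective. Indeed, suppose that $\theta_j\bar v=\theta_j\bar w$. After translating $w$ by an element of $\Delta$, we may assume that $v$ and $w$ expand to the same vertex $z$, at pieces $b$ and $b'$ of kind $j$. Then $\tau(v)=\tau(w)$. By Lemma~\ref{lem:orbits}, some $\gamma\in\PG$ takes $v$ to $w$ and $b$ to $b'$. This element fixes $z$, so $\gamma\in\Delta$ and $\bar v=\bar w$.

Now let $\gamma\in\ker\iota$, let $v$ be full, and let $z$ be a common upper bound of $v$ and $\gamma v$. Put $k=\kappa(z)-\kappa(v)=\kappa(z)-\kappa(\gamma v)$. The injective map $\prod_j\theta_j^{k_j}$ takes both $\bar v$ and $\overline{\gamma v}$ to $\bar z$. So $\gamma v\in\Delta v$. Since $\Delta$ contains the stabilizer of $v$, we conclude that $\gamma\in\Delta$.
\end{proof}

\subsection*{Subgroups containing the commutator subgroup}

\begin{theorem}\label{thm:subgroups}
Let $[\PG,\PG]\leq G\leq\Gamma$ and $m\geq1$. Then $G$ has type $F_m$ if and only if it has type $FP_m$, and this happens if and only if $m<\mu(G)$.
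\end{theorem}

\begin{proof}
After passing to a subgroup of finite index, we may assume $G\leq\PG$.

Suppose that $\mu(\PG)\geq2$. Then $\PG$ is finitely generated by Proposition~\ref{prop:length}. By Lemma~\ref{lem:torsion}, the group $\ker\iota/[\PG,\PG]$ is a torsion subgroup of a finitely generated abelian group, so it is finite. Thus $G$ has finite index in $G\cdot\ker\iota$, to which Proposition~\ref{prop:length} applies.

Suppose that $\mu(\PG)=1$. Then $\mu(G)=1$, and we must show that $G$ is not finitely generated. There is a pole $x$ with $\iota(\gamma)_x=0$ for all $\gamma\in\PG$. By Lemma~\ref{lem:index}(2), each finitely generated subgroup of $\PG$ preserves $R_x^k$ for some $k\geq1$. Given $k$, choose three equivalent abundant balls, one in each of the sets $R_x^i\setminus R_x^{i+1}$ with $i=k-1,k,k+1$. The commutator of two suitable swaps permutes these balls cyclically. It lies in $G$ and does not preserve $R_x^k$.
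\end{proof}

\begin{corollary}
If there are no poles, then every subgroup of $\Gamma$ containing $[\Gamma,\Gamma]$ has type $F_\infty$. In particular, this holds for the groups of Example~\ref{ex:shift} when the graph is strongly connected and is not a cycle. \qed
\end{corollary}

\subsection*{The Bieri--Neumann--Strebel--Renz invariants}

We recall the definition in the form used in \cite{Z1,Z2}. Let $G$ act on an $(m-1)$-connected complex $K$ with finite stabilizers and finitely many orbits of cells. Let $\chi\colon G\to\br$ be a non-zero homomorphism, and let $h\colon K\to\br$ be continuous with $h(\gamma y)=\chi(\gamma)+h(y)$. Let $K_{\geq t}$ be the subcomplex spanned by the vertices with $h\geq t$. The ray $[\chi]$ belongs to $\Sigma^m(G)$ if for every $t$ there is $t'\leq t$ such that $K_{\geq t}\to K_{\geq t'}$ is trivial on $\pi_k$ for all $k<m$. This does not depend on $K$ or $h$.

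Each pole $x$ gives a homomorphism $\chi_x(\gamma)=\log\smod(\gamma,x)$ on $\PG$.

\begin{theorem}\label{thm:sigma}
Let $\ker\iota\leq G\leq\PG$, let $1\leq m<\mu(G)$, and let $\chi\colon G\to\br$ be a non-zero homomorphism. Then $[\chi]\notin\Sigma^m(G)$ if and only if $\chi$ is a linear combination, with positive coefficients, of at most $m$ of the homomorphisms $\chi_x|G$.
\end{theorem}

\begin{proof}
Let $W$ be the span of $\iota(G)$. By Lemma~\ref{lem:torsion}, $\chi$ vanishes on $\ker\iota$. So $\chi=\ip\lambda{\iota(\cdot)}$ for some non-zero $\lambda\in W$, and we rescale so that $|\lambda|=1$. Put
\[
Z=\{z\in W:\ip\lambda z\geq0\}.
\]
A pole weight $u$ satisfies $\ip uZ\leq0$ if and only if its orthogonal projection to $W$ is $-a\lambda$ for some $a\geq0$. By Lemma~\ref{lem:index}(2), this says that $\sum_x(u_x/c_x)\chi_x=a\chi$ on $G$. If $u$ has at most $m$ non-zero entries, then $a\neq0$, since $W$ is $m$-tame. So we must show that $[\chi]\in\Sigma^m(G)$ if and only if $Z$ is $m$-tame.

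Let $k\leq m$ be the largest integer such that $Z$ is $k$-tame. Choose $(\rho,y_0)$ suitable for both $(W,m)$ and $(Z,k)$. As in the proof of Proposition~\ref{prop:length}, the complex $K=S_\rho(y_0+W)$ can be used to compute $\Sigma^m(G)$. We take $h=\ip\lambda{\kappa(\cdot)-y_0}$. The complexes $Y_t=S_\rho(y_0+t\lambda+Z)$ satisfy
\[
K_{\geq t}\subseteq Y_t\subseteq K_{\geq t-\rho},
\]
so they may replace the $K_{\geq t}$ in the definition. Since $\lambda\in\ker\delta$, every pair $(\rho,y_0+t\lambda)$ is suitable for $(Z,k)$. By Theorem~\ref{thm:convex}, every $Y_t$ is $(k-1)$-connected. If $k=m$, it follows that $[\chi]\in\Sigma^m(G)$.

If $k<m$, there is a pole weight $u$ with exactly $k+1$ non-zero entries and $\ip uZ\leq0$. The function $\ip u{\kappa(\cdot)}$ is bounded above on each $Y_t$. By Theorem~\ref{thm:cycle}, the map $\widetilde H_k(Y_0)\to\widetilde H_k(Y_t)$ is non-zero for all $t\leq0$. The induced map on $\pi_k$ is then non-trivial: this is clear for $k=0$, and follows from the Hurewicz theorem for $k\geq1$ because $Y_0$ is $(k-1)$-connected. Hence $[\chi]\notin\Sigma^m(G)$.
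\end{proof}

\begin{thebibliography}{99}

\bibitem{AAF} S.~Audino, D.~R.~Aydel and D.~S.~Farley, \emph{Quasiautomorphism groups of type $F_\infty$}, Algebr. Geom. Topol. 18 (2018).

\bibitem{BHM} J.~Belk, J.~Hyde and F.~Matucci, \emph{Finite germ extensions}, arXiv:2407.03149.

\bibitem{BB} M.~Bestvina and N.~Brady, \emph{Morse theory and finiteness properties of groups}, Invent. Math. 129 (1997).

\bibitem{BG} R.~Bieri and J.~R.~J.~Groves, \emph{Metabelian groups of type $(FP)_\infty$ are virtually of type $(FP)$}, Proc. London Math. Soc. (3) 45 (1982).

\bibitem{BR} R.~Bieri and B.~Renz, \emph{Valuations on free resolutions and higher geometric invariants of groups}, Comment. Math. Helv. 63 (1988).

\bibitem{Brown} K.~S.~Brown, \emph{Finiteness properties of groups}, J. Pure Appl. Algebra 44 (1987), 45--75.

\bibitem{BKW} K.-U.~Bux, R.~K\"ohl and S.~Witzel, \emph{Higher finiteness properties of reductive arithmetic groups in positive characteristic: the rank theorem}, Ann. of Math. (2) 177 (2013).

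\bibitem{CKM} C.~G.~Cox, P.~Kropholler and A.~Martino, \emph{Finiteness properties of subgroups of Houghton groups of full Hirsch length}, arXiv:2508.07816.

\bibitem{FarleyExp} D.~S.~Farley, \emph{Finiteness properties of generalized Thompson groups via expansion sets}, arXiv:2312.10211.

\bibitem{FarleyCube} D.~S.~Farley, \emph{Simple expansion sets and non-positive curvature}, arXiv:2502.01544.

\bibitem{FH} D.~S.~Farley and B.~Hughes, \emph{Finiteness properties of some groups of local similarities}, arXiv:1206.2692.

\bibitem{FH2} D.~S.~Farley and B.~Hughes, \emph{Finiteness properties of locally defined groups}, arXiv:2010.08035.

\bibitem{Golan} G.~Golan, \emph{Finiteness properties of closed subgroups of Thompson's group $F$}, arXiv:2609.14702.

\bibitem{HV} A.~Hatcher and K.~Vogtmann, \emph{Tethers and homology stability for surfaces}, Algebr. Geom. Topol. 17 (2017).

\bibitem{Hughes} B.~Hughes, \emph{Local similarities and the Haagerup property}, with an appendix by D.~S.~Farley, Groups Geom. Dyn. 3 (2009), 299--315.

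\bibitem{Li} X.~Li, \emph{Left regular representations of Garside categories II. Finiteness properties of topological full groups}, arXiv:2110.04505.

\bibitem{Matui} H.~Matui, \emph{Topological full groups of one-sided shifts of finite type}, J. Reine Angew. Math. 705 (2015); arXiv:1210.5800.

\bibitem{Stein} M.~Stein, \emph{Groups of piecewise linear homeomorphisms}, Trans. Amer. Math. Soc. 332 (1992).

\bibitem{Thumann} W.~Thumann, \emph{Operad groups and their finiteness properties}, Adv. Math. 307 (2017).

\bibitem{Z1} M.~C.~B.~Zaremsky, \emph{On the $\Sigma$-invariants of generalized Thompson groups and Houghton groups}, arXiv:1502.02620.

\bibitem{Z2} M.~C.~B.~Zaremsky, \emph{The BNSR-invariants of the Houghton groups, concluded}, arXiv:1808.00634.

\end{thebibliography}

\end{document}
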